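\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\usepackage{euscript}
\usepackage{mathrsfs}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{proc}[thm]{Procedure}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand*{\D}{\,\mathrm{d}}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\gcal}{{\mathscr G}}
\newcommand*{\msc}{\mathscr M}
\newcommand*{\dz}[1]{{\EuScript D}(#1)}
\newcommand*{\dzn}[1]{{\EuScript D}^\infty(#1)}
\newcommand*{\hfin}[1]{{\mathsf h}_{\phi^{#1}}}
\newcommand*{\ind}[2]{\mathrm{ind}_{#1}(#2)}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}

\begin{document}
\title[Exotic composition operators: an elementary construction]
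{Non-hyponormal composition operators generating Stieltjes moment
sequences: an elementary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel proved that the directed
graph with one loop and $\eta\Ge 2$ infinite branches carries an injective
composition operator which generates Stieltjes moment sequences without
being hyponormal, and they estimated the indices of determinacy of the
moment sequences attached to its vertices. We give a short, self-contained
proof of the whole theorem. All the masses come from the recurrence
$(3^k-1)w_k=3w_{k-1}$, and neither N-extremal measures nor orthogonal
polynomials are needed. The proof also covers $\eta=\infty$ and gives the
exact values of the indices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{{\bf Preliminaries}}

\subsection{Introduction}
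By a theorem of Lambert, subnormality of a bounded Hilbert space operator
is equivalent to its generating Stieltjes moment sequences (cf.\
\cite{lam}; see also \cite[Theorem 7]{StSz}). For unbounded operators the
latter property does not even imply hyponormality. Jab{\l}o\'nski, Jung and
Stochel showed this in \cite{jjs} by means of a composition operator over a
directed tree with a vertex of infinite valency. Locally finite examples
were found by Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel. The main result
of their paper, \cite[Theorem 5.5.2]{bjjs17}, provides one over the directed
graph $\gcal_{\eta,0}$, made of a loop and $\eta$ infinite branches, for
each integer $\eta\Ge2$. It also describes the determinacy of the moment
sequences attached to the vertices.

The proof in \cite{bjjs17} is long. It develops the behaviour of the Krein
and Friedrichs measures under homotheties, takes an explicit pair of such
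measures from Berg and Valent \cite{b-v}, and estimates their first atoms
by Euler's pentagonal-number theorem (or, for a second pair, numerically).
The assertions on determinacy rest on M. Riesz's density criterion and on a
theorem of Berg and Dur\'an \cite[Theorem 3.6]{b-d}. We know of no other
proof. Recently the same four authors showed that the case $\eta=1$ is
impossible, and found examples with one branch and a longer circuit (cf.\
\cite[Theorems 1.1 and 1.2]{bjjs26}). These examples are again built from
Krein and Friedrichs measures.

The aim of this paper is to prove \cite[Theorem 5.5.2]{bjjs17} in full from
first principles (cf.\ Theorem \ref{main}). We place a mass $w_k$ at the
point $3^k$, where $w_0=1$ and $(3^k-1)w_k=3w_{k-1}$. The recurrence shows
at once that the even and the odd part of this measure have the same moments
(cf.\ Lemma \ref{equal}), and this suffices for the existence of the
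operator. The recurrence also says that multiplying a tail of the measure by
$t-1$ amounts to dilating the preceding tail. As a result, all the questions
of determinacy reduce to a single one (cf.\ Proposition \ref{tails}), which
is settled by Fatou's lemma (cf.\ Lemma \ref{det}). No result from the
theory of moments or of composition operators is assumed. The same argument
yields \cite[Theorem 5.5.1]{bjjs17}, which is the case $\eta=\infty$, and
replaces the two-sided estimate of the indices by an equality.

Several ingredients are borrowed. The way in which two measures with equal
moments are turned into masses on the graph is that of
\cite[Procedure 5.2.1 and the proof of Theorem 5.5.2]{bjjs17}. Our two
measures are, up to a factor, particular Al-Salam-Carlitz measures (cf.\
\cite{a-c,chi,b-v}), so they come from the family used in \cite{bjjs17}; see
Remark \ref{asc}. The equality of their moments is Euler's product formula
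for the $q$-exponential function evaluated at its zeros. Ostrovska and Turan
use the formula in this way in \cite[Theorem 2.2]{o-t}; see also \cite{berg}
for moment problems on geometric progressions. The determinacy in Lemma
\ref{det} is a special case of known results on removing an atom from an
N-extremal measure (cf.\ \cite{b-c,b-d}), and approximating a canonical
product by polynomials is a classical device in this area (see, e.g.,
\cite{b-s}). What is new here is the choice of a pair of measures for which
every step can be checked by hand, together with the use of its
self-similarity in place of the theory of the index of determinacy.

Section \ref{sec2} deals with the measures and Section \ref{sec3} with the
operator.

\subsection{Notation and terminology}\label{notation}
We write $\nbb=\{1,2,\ldots\}$, $\zbb_+=\nbb\cup\{0\}$, $\rbb_+=[0,\infty)$
and $J_\eta=\{i\in\nbb\colon i\Le\eta\}$ for $\eta\in\nbb\cup\{\infty\}$.
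The unit mass at $t$ is $\delta_t$, the characteristic function of a set
$\varDelta$ is $\chi_\varDelta$, and $\lfloor x\rfloor$ and $\lceil x\rceil$
are the floor and the ceiling of $x$. Empty products are equal to $1$.

Let $\msc$ be the set of positive Borel measures on $\rbb$ with finite
moments of all orders. A {\em Stieltjes moment sequence} is the sequence
$\{\int t^n\D\nu(t)\}_{n=0}^\infty$ of moments of some $\nu\in\msc$
concentrated on $\rbb_+$. A measure $\nu\in\msc$ is {\em H-determinate} if
no other member of $\msc$ has the same moments. In that case its {\em index
of H-determinacy} at $z\in\cbb$ is (cf.\ \cite{b-d})
\begin{align*}
\ind{z}{\nu}=\sup\{k\in\zbb_+\colon |t-z|^{2k}\D\nu(t)
\text{ is H-determinate}\}.
\end{align*}
The index is called {\em infinite} if $\ind{z}{\nu}=\infty$ for all
$z\in\cbb$. The same terms are applied to the moment sequence of $\nu$. They
are not affected by multiplying $\nu$ by a positive constant.

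For an operator $A$ in a complex Hilbert space, put
$\dzn{A}=\bigcap_{n\in\nbb}\dz{A^n}$, where $\dz{\cdot}$ is the domain. The
operator $A$ {\em generates Stieltjes moment sequences} if $\dzn{A}$ is
dense and each $f\in\dzn{A}$ gives a Stieltjes moment sequence
$\{\|A^nf\|^2\}_{n=0}^\infty$. A densely defined $A$ is {\em hyponormal} if
every $f\in\dz{A}$ lies in $\dz{A^*}$ and satisfies $\|A^*f\|\Le\|Af\|$.

A {\em discrete measure} $\mu$ on a countable set $X$ is given by masses
$\mu(x)=\mu(\{x\})\in(0,\infty)$, $x\in X$. For $\phi\colon X\to X$, the
{\em composition operator} $C_\phi f=f\circ\phi$ is defined on those
$f\in L^2(\mu)$ for which $f\circ\phi\in L^2(\mu)$. We set
\begin{align*}
\hfin{n}(x)=\frac{\mu(\phi^{-n}(\{x\}))}{\mu(x)},
\quad x\in X,\ n\in\zbb_+.
\end{align*}
Finally, the directed graph $\gcal_{\eta,0}$ has the vertex set
\begin{align*}
X_{\eta,0}=\{x_0\}\cup\{x_{i,j}\colon i\in J_\eta,\ j\in\nbb\},
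\end{align*}
all the listed points being distinct, and the edges $(\phi(x),x)$, where
$\phi=\phi_{\eta,0}$ acts by
\begin{align*}
\phi(x_0)=\phi(x_{i,1})=x_0,\qquad \phi(x_{i,j+1})=x_{i,j},
\quad i\in J_\eta,\ j\in\nbb.
\end{align*}

\section{{\bf Moment problems on a geometric progression}}\label{sec2}

\subsection{Two measures with the same moments}
Define positive numbers $w_k$ by
\begin{align}\label{rec}
w_0=1,\qquad (3^k-1)w_k=3w_{k-1},\quad k\in\nbb.
\end{align}
Thus $w_1=\frac32$ and $w_2=\frac9{16}$. By the ratio test,
$\sum_k w_k3^{kn}<\infty$ for every $n\in\zbb$. Hence the measures
\begin{align*}
\sigma_s=\sum_{k=s,\,s+2,\,s+4,\,\ldots}w_k\,\delta_{3^k},
\quad s\in\zbb_+,
\end{align*}
belong to $\msc$. Note that $\sigma_0=\delta_1+\sigma_2$.

\begin{lem}\label{equal}
The measures $\sigma_0$ and $\sigma_1$ have the same moments, and
$\sigma_2(\rbb)<1$.
\end{lem}

\begin{proof}
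Put $S_n=\sum_{k=0}^\infty(-1)^kw_k3^{kn}$ for $n\in\zbb$. By \eqref{rec},
\begin{align*}
S_n-S_{n-1}=\sum_{k=1}^\infty(-1)^k(3^k-1)w_k3^{k(n-1)}
=3\sum_{k=1}^\infty(-1)^kw_{k-1}3^{k(n-1)}=-3^nS_{n-1}.
\end{align*}
So $S_n=(1-3^n)S_{n-1}$, which gives $S_0=0$ and then $S_n=0$ for all
$n\in\zbb_+$. This is the first assertion. Since $w_k\Le\frac13w_{k-1}$ for
$k\Ge3$, we also have $\sigma_2(\rbb)\Le\frac32w_2=\frac{27}{32}$.
\end{proof}

\subsection{Determinacy of the tails}
This subsection is needed only for parts (iv) and (vi) of Theorem
\ref{main}. We first show that $\sigma_0$ becomes H-determinate once its
atom at $1$ is removed.

\begin{lem}\label{det}
The measure $\sigma_2=\sum_{l=1}^\infty w_{2l}\,\delta_{9^l}$ is
H-determinate.
\end{lem}

\begin{proof}
For $l\in\nbb$, put $M_l=\prod_{i=1}^{l-1}(9^i-1)^2$. By \eqref{rec},
\begin{align*}
\frac{w_{2l+2}M_{l+1}}{w_{2l}M_l}
=\frac{9\,(9^l-1)^2}{(3\cdot9^l-1)(9\cdot9^l-1)}<\frac13,
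\end{align*}
and therefore $\sum_l w_{2l}M_l<\infty$.

Fix $m\in\zbb_+$ and consider the nonnegative polynomials
\begin{align*}
p_n(t)=\prod_{1\Le i\Le n,\ i\neq m}\Big(1-\frac{t}{9^i}\Big)^2,
\quad n\in\nbb.
\end{align*}
They converge pointwise on $\rbb$ to a function $g_m\Ge0$ whose set of zeros
is exactly $\{9^i\colon i\in\nbb,\ i\neq m\}$. At $t=9^l$, the factors with
$i\Ge l$ are at most $1$, and those with $i<l$ are equal to
$(9^{l-i}-1)^2\Ge1$. Hence $p_n(9^l)\Le M_l$ for all $n,l\in\nbb$.

Let $\rho\in\msc$ have the same moments as $\sigma_2$. Fatou's lemma for
$\rho$ and the dominated convergence theorem for $\sigma_2$ give
\begin{align*}
\int g_m\D\rho\Le\liminf_{n\to\infty}\int p_n\D\rho
=\lim_{n\to\infty}\int p_n\D\sigma_2=g_m(9^m)\,\sigma_2(\{9^m\}).
\end{align*}
For $m=0$ the right-hand side vanishes, so $\rho$ is concentrated on
$\{9^l\colon l\in\nbb\}$. For $m\in\nbb$ we have $g_m(9^m)>0$, so
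$\rho(\{9^m\})\Le\sigma_2(\{9^m\})$. Thus $\rho\Le\sigma_2$. The total masses
are equal, and consequently $\rho=\sigma_2$.
\end{proof}

The following comparison principle is well known (cf.\
\cite[Proposition 2.1.3]{bjjs17}).

\begin{lem}\label{comp}
Let $\rho,\nu\in\msc$ and $\rho\Le c\nu$ for some $c\in(0,\infty)$. If $\nu$
is H-determinate, then so is $\rho$.
\end{lem}

\begin{proof}
If $\rho'\in\msc$ has the moments of $\rho$, then the positive measure
$(c\nu-\rho)+\rho'$ has the moments of $c\nu$. It is therefore equal to
$c\nu$, and so $\rho'=\rho$.
\end{proof}

\begin{pro}\label{tails}
Let $s\in\nbb$ and $m\in\zbb_+$. Then $t^m\D\sigma_s(t)$ is H-determinate if
and only if $m\Le s-2$. For $m\Ge1$, the same is true of
$t^{m-1}(t-1)\D\sigma_s(t)$.
\end{pro}

\begin{proof}
Write $\rho\sim\nu$ if both measures are H-determinate or neither is. For
all $s\in\nbb$ and $m\in\zbb_+$, we have
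\begin{align}\label{shift}
t^{m}\D\sigma_{s}(t)\ \sim\ t^{m}(t-1)\D\sigma_{s+1}(t)\ \sim\
t^{m+1}\D\sigma_{s+1}(t).
\end{align}
Indeed, by \eqref{rec}, the middle measure has mass $3^{m+1}\cdot3^{km}w_k$
at $3^{k+1}$ for $k=s,s+2,\ldots$. So it is $3^{m+1}$ times the image of the
first one under $t\mapsto3t$. Taking such images is a bijection of $\msc$
which multiplies the $n$th moment by $3^n$, and this gives the first
relation. The second follows from Lemma \ref{comp}, because
$\frac23t\Le t-1\Le t$ for $t\Ge3$. For the same reason, the last assertion
of the proposition follows from the first.

If $m\Le s-2$, then $t^m\D\sigma_s\Le t^{s-2}\D\sigma_s$. By \eqref{shift},
$t^{s-2}\D\sigma_s\sim\sigma_2$, and $\sigma_2$ is H-determinate by Lemma
\ref{det}. If $m\Ge s-1$, then $t^m\D\sigma_s\Ge t^{s-1}\D\sigma_s$. By
\eqref{shift}, $t^{s-1}\D\sigma_s\sim\sigma_1$, and $\sigma_1$ is not
H-determinate by Lemma \ref{equal}. In both cases Lemma \ref{comp} completes
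the proof.
\end{proof}

\section{{\bf Exotic composition operators over $\gcal_{\eta,0}$}}
\label{sec3}

\subsection{The construction}
We assign $\sigma_2$ to the loop and distribute $\sigma_1$ among the
branches.

\begin{proc}\label{proc}
Fix $\eta\in\{2,3,\ldots\}\cup\{\infty\}$ and let $X=X_{\eta,0}$ and
$\phi=\phi_{\eta,0}$. For $i\in J_\eta$, set
\begin{align*}
\tau_i=\begin{cases}
w_{2i-1}\,\delta_{3^{2i-1}} & \text{if } i<\eta,\\
\sigma_{2\eta-1} & \text{if } i=\eta<\infty,
\end{cases}
\end{align*}
so that $\sum_{i\in J_\eta}\tau_i=\sigma_1$. Define nonzero measures
$\nu_x\in\msc$, $x\in X$, concentrated on $[3,\infty)$, by
\begin{align*}
\nu_{x_0}=\sigma_2,\qquad
\D\nu_{x_{i,j}}(t)=t^{j-1}(t-1)\D\tau_i(t),\quad i\in J_\eta,\ j\in\nbb.
\end{align*}
Let $\mu$ be the discrete measure on $X$ with $\mu(x)=\nu_x(\rbb)$. Since
$\tau_1=\frac32\delta_3$, Lemma \ref{equal} gives
\begin{align}\label{masses}
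\mu(x_0)<1,\qquad \mu(x_{1,j})=3^j,\quad j\in\nbb.
\end{align}
\end{proc}

\begin{lem}\label{key}
In the setting of Procedure {\em\ref{proc}},
\begin{align}\label{mom}
\mu(\phi^{-n}(\{x\}))=\int t^n\D\nu_x(t),\quad x\in X,\ n\in\zbb_+.
\end{align}
\end{lem}

\begin{proof}
For $x=x_{i,j}$ this is the definition of $\mu(x_{i,j+n})$, because
$\phi^{-n}(\{x_{i,j}\})=\{x_{i,j+n}\}$. The set $\phi^{-n}(\{x_0\})$ consists
of $x_0$ and all $x_{i,j}$ with $j\Le n$. We use in turn the identity
$\sum_{j=1}^nt^{j-1}(t-1)=t^n-1$, Lemma \ref{equal} and the equality
$\sigma_0=\delta_1+\sigma_2$ to get
\begin{align*}
\mu(\phi^{-n}(\{x_0\}))&=\sigma_2(\rbb)+\int(t^n-1)\D\sigma_1(t)\\
&=\sigma_2(\rbb)+\int(t^n-1)\D\sigma_0(t)=\int t^n\D\sigma_2(t).
\qedhere
\end{align*}
\end{proof}

\subsection{The main theorem}
For finite $\eta$, parts (i)-(v) below are those of
\cite[Theorem 5.5.2]{bjjs17}. Part (vi) of that theorem asserts that for
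$1\Le j\Le2\eta-4$ the sequence at $x_{\eta,j}$ is H-determinate, with index
at $0$ between $\eta-2-\lceil j/2\rceil$ and $\eta-2-\lfloor j/2\rfloor$. It
is thus contained in our part (vi).

\begin{thm}\label{main}
Let $\eta\in\{2,3,\ldots\}\cup\{\infty\}$, and let $X$, $\phi$ and $\mu$ be
as in Procedure {\em\ref{proc}}. Then the following assertions hold for the
operator $C_\phi$ in $L^2(\mu)${\em :}
\begin{enumerate}
\item[(i)] $C_\phi$ generates Stieltjes moment sequences and is injective,
\item[(ii)] $C_\phi$ fails to be hyponormal,
\item[(iii)] at each vertex $x\in X$, $\{\hfin{n}(x)\}_{n=0}^\infty$ is a
Stieltjes moment sequence,
\item[(iv)] the sequence $\{\hfin{n}(x_0)\}_{n=0}^\infty$ is H-determinate
and its index at $0$ is $0$,
\item[(v)] if $i,j\in\nbb$ and $i<\eta$, then
$\{\hfin{n}(x_{i,j})\}_{n=0}^\infty$ is H-determinate and its index is
infinite,
\item[(vi)] if $\eta<\infty$ and $j\in\nbb$, then
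$\{\hfin{n}(x_{\eta,j})\}_{n=0}^\infty$ is H-determinate if and only if
$j\Le2\eta-3$, in which case its index at $0$ is
$\eta-2-\lfloor j/2\rfloor$.
\end{enumerate}
\end{thm}

\begin{proof}
(iii) By \eqref{mom}, $\{\hfin{n}(x)\}_{n=0}^\infty$ is the moment sequence
of $\nu_x/\mu(x)$.

(i) The operator $C_\phi$ is injective because $\phi(X)=X$ and all points
have positive mass. For $f\colon X\to\cbb$ and $n\in\zbb_+$, \eqref{mom}
yields
\begin{align*}
\int_X|f\circ\phi^n|^2\D\mu=\sum_{x\in X}|f(x)|^2\mu(\phi^{-n}(\{x\}))
=\int t^n\D\Big(\sum_{x\in X}|f(x)|^2\nu_x\Big)(t).
\end{align*}
These numbers are finite when $f$ has finite support, so $\dzn{C_\phi}$ is
dense. For $f\in\dzn{C_\phi}$, the formula shows that
$\{\|C_\phi^nf\|^2\}_{n=0}^\infty$ is a Stieltjes moment sequence.

(ii) This is the argument that uses \eqref{masses}. Let $e=\chi_{\{x_0\}}$
and $f=\chi_{\{x_{1,1}\}}$; both lie in $\dz{C_\phi}$. We have
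\begin{align*}
\|e\|^2=\mu(x_0)<1,\qquad \is{C_\phi e}{f}=\mu(x_{1,1})=3,\qquad
\|C_\phi f\|^2=\mu(x_{1,2})=9.
\end{align*}
If $C_\phi$ were hyponormal, we would obtain the contradiction
\begin{align*}
3=\is{e}{C_\phi^*f}\Le\|e\|\,\|C_\phi^*f\|\Le\|e\|\,\|C_\phi f\|<3.
\end{align*}

(iv) By Proposition \ref{tails}, the measure
$t^{2k}\D\nu_{x_0}=t^{2k}\D\sigma_2$, where $k\in\zbb_+$, is H-determinate
exactly when $k=0$.

(v) For all $z\in\cbb$ and $k\in\zbb_+$, the measure
$|t-z|^{2k}\D\nu_{x_{i,j}}$ has the form $c\delta_a$ with $c\Ge0$ and
$a=3^{2i-1}$. Any $\rho\in\msc$ with the same moments satisfies
$\int(t-a)^2\D\rho(t)=0$ and $\rho(\rbb)=c$. Hence $\rho=c\delta_a$.

(vi) By Proposition \ref{tails}, the measure
\begin{align*}
t^{2k}\D\nu_{x_{\eta,j}}(t)=t^{2k+j-1}(t-1)\D\sigma_{2\eta-1}(t),
\quad k\in\zbb_+,
\end{align*}
is H-determinate exactly when $2k+j\Le2\eta-3$, that is, when
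$k\Le\eta-2-\lfloor j/2\rfloor$. This completes the proof.
\end{proof}

\subsection{Addendum}
Nothing in this subsection is used above. We first write out the example
with two branches, which by \cite[Theorem 1.2]{bjjs26} is the least possible
number.

\begin{exa}
Let $\eta=2$ and $\gamma_n=\int t^n\D\sigma_2(t)$. By \eqref{rec},
$\mu(x_{2,j})=3^j\gamma_{j-1}$. By \eqref{mom},
$\gamma_j-\gamma_{j-1}=\mu(x_{1,j})+\mu(x_{2,j})$, and so
$1+\gamma_j=(1+3^j)(1+\gamma_{j-1})$. With
$c=w_0+w_2+w_4+\cdots\approx1.565$, the masses are therefore
\begin{align*}
\mu(x_0)=c-1,\qquad \mu(x_{1,j})=3^j,\qquad
\mu(x_{2,j})=3^j\Big(c\prod_{i=1}^{j-1}(1+3^i)-1\Big),\quad j\in\nbb.
\end{align*}
\end{exa}

\begin{rem}\label{asc}
A comparison of the ratios of consecutive masses shows that $\sigma_0$ and
$\sigma_1$ are proportional to the Al-Salam-Carlitz measures $\beta^{(a;q)}$
and $\gamma^{(a;q)}$ of \cite[Section 2.3]{bjjs17} with $a=3$ and
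$q=\frac19$. The relation $a=q^{-1/2}$ merges their supports into one
geometric progression and their masses into the single recurrence
\eqref{rec}. The computation in the proof of Theorem \ref{main}(i) is
standard (cf.\ \cite[Theorem 10.4]{bjjs14} and \cite[Lemma 1.4]{bjjs26}).
\end{rem}

\end{document}
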